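\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Pairs of elements in pure Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two elements of a pure Artin group of type $D_n$ or $H_3$, or of the pure braid group of a complex reflection group $G(de,e,n)$, either commute or generate a free group. This extends a theorem of Leininger and Margalit to all but finitely many irreducible complex reflection groups. For arbitrary pure Artin groups we reduce the same statement to diagrams with no label $\infty$.
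\end{abstract}

\maketitle

\section{{\bf Introduction}}

Baudisch \cite{baudisch} showed that two elements of a right-angled Artin group either commute or generate a free group. In a general Artin group the defining relations violate this dichotomy. One can still hope for it in the pure Artin group, the kernel of the map to the Coxeter group. Leininger and Margalit \cite{lm}, answering a question of Paris, proved it for the classical pure braid groups. Their theorem also covers every group that embeds in a product of pure braid groups, such as the pure Artin groups of type $B_n$.

For other Artin groups, attention has mostly gone to Wise's power alternative, which asks only that suitable powers of the two elements commute or generate a free group. In type $D_n$ this follows from the embedding into a mapping class group due to Perron and Vannier \cite{pv}, together with \cite{koberda}. It is also known for even Artin groups of FC type \cite{af} and for two-dimensional Artin groups of hyperbolic type \cite{martin}. Hagen, Martin and Sartori \cite{hms} have proved combination theorems for it. As far as we know, the dichotomy without powers has remained open for the pure Artin groups of type $D_n$, $n\geq 4$, and for their complex analogues.

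Our main result (Theorem \ref{main}) proves it for the whole infinite family $G(de,e,n)$ of complex reflection groups. Type $H_3$ and the affine type $\widetilde B_n$ follow. We also show that the dichotomy holds in a pure Artin group as soon as it holds for every subdiagram with no label $\infty$ (Theorem \ref{combine}). Among the irreducible finite Coxeter groups we do not settle $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$.

The strategy of combining forgetful maps, actions on trees and $3$-manifold topology is that of \cite{lm}. The difficulty in our setting is that the fibre of the forgetful map has positive genus, and extensions of such surface groups often fail the dichotomy. For instance, the mapping torus of a Dehn twist on a punctured torus has fundamental group $\langle f,g\mid [f,gfg^{-1}]\rangle$. We exclude such subgroups by showing that reducing curves survive in the homology of the arrangement complement, and that each hyperbolic piece has at least four cusps.

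Section 2 describes the groups and collects the facts about surfaces that we use. Section 3 proves a criterion for actions on trees and the main theorem. Section 4 applies both to Artin groups.

\section{{\bf Background on arrangements and surfaces}}

\noindent{\bf The dichotomy}

\begin{definition}
A group has {\rm property (B)} if it is torsion-free and any two of its elements either commute or form a basis of a free subgroup.
\end{definition}

Since free groups of finite rank are Hopfian, the second condition says that each two-generator subgroup is abelian or free.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[a)] If $f,g$ have non-commuting images in a group with property {\rm (B)}, then they form a basis of a free subgroup.
\item[b)] Property {\rm (B)} passes to subgroups and direct products.
\item[c)] In a group with property {\rm (B)}, if $f^m=g^m$ and $m\neq0$, then $f=g$.
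\end{enumerate}
\end{lemma}

\begin{proof}
A relation between $f$ and $g$ also holds between their images. This gives a), and b) follows. In c), the two elements satisfy a relation and therefore commute. Hence $(fg^{-1})^m=1$.
\end{proof}

\medskip
\noindent{\bf Monomial arrangements}
\medskip

Fix $n\geq2$, $e\geq 2$ and $0\leq k\leq n$, and put
$$M^k_n(e)=\{z\in\C^n \mid z_i^e\neq z_j^e \text{ for } i\neq j,\quad z_i\neq0 \text{ for } i\leq k\}.$$

\begin{example}\label{types}
The pure braid group of a complex reflection group is the fundamental group of the complement of its reflecting hyperplanes. This complement is $M^0_n(e)$ for $G(e,e,n)$, and is $M^n_n(de)$ for $G(de,e,n)$ with $d>1$. In particular, types $B_n$, $D_n$ and $I_2(e)$ give $M^n_n(2)$, $M^0_n(2)$ and $M^0_2(e)$.
\end{example}

Let $D\subset\C$ be a closed disc with interior marked points $a_1,\dots,a_n$ and a base point on $\partial D$. Let $O$ be the orbifold in which $a_1,\dots,a_k$ are punctures and the other marked points are cone points of order $e$. Its fundamental group is
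$$\Gamma=\langle x_1,\dots,x_n\mid x_i^e=1\text{ for } i>k\rangle .$$
We regard the classical pure braid group $P_n$ as the group of mapping classes of $D$ fixing $\partial D$ and the marked points. It acts on $\Gamma$, sending each $x_i$ to a conjugate of itself. There is therefore a homomorphism
$$\theta:\Gamma\rtimes P_n\rightarrow(\Z/e)^n$$
which kills $P_n$ and sends $x_i$ to the $i$th basis vector. Put $K=\ker\theta$. The following description goes back to the fibrations of Brieskorn \cite{brieskorn} and Nakamura \cite{nakamura}.

\begin{lemma}\label{K}
The group $K$ is torsion-free, and $K\simeq\pi_1(M^k_n(e))$.
\end{lemma}

\begin{proof}
Since $P_n$ is torsion-free, a non-trivial torsion element of $\Gamma\rtimes P_n$ lies in $\Gamma$. It is then conjugate to some $x_i^m$ with $0<m<e$, and $\theta$ does not kill it.

Suppose that $k=n$, so that $\Gamma$ is a free group $F_n$. Writing $z_i^e=a_i-u$ makes $M^n_n(e)$ a regular cover of the space of configurations $(a_1,\dots,a_n,u)$ of distinct points modulo translation. That space has fundamental group $F_n\rtimes P_n$, where $F_n$ moves $u$, and $P_n$ moves the $a_i$ while $u$ stays at the base point. The cover is defined by the winding numbers of the $a_i-u$ modulo $e$, that is, by $\theta$.

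For general $k$, we must kill the meridians of the hyperplanes $z_i=0$ with $i>k$. These are the conjugates of the $x_i^e$ in $F_n\rtimes P_n$, which are the same as their conjugates in $F_n$. The quotient is $K$.
\end{proof}

\begin{lemma}\label{winding}
Suppose the conjugacy class of $c\in\Gamma$ is represented by a simple closed curve enclosing at least two marked points. Then $\langle c\rangle\cap[K,K]=1$.
\end{lemma}

\begin{proof}
It suffices to find a homomorphism $K\rightarrow\Z$ which is non-zero on $c^e$. This element is represented by a loop along which the marked points are fixed, $u$ runs $e$ times around the curve, and each $z_i$ is some continuous branch of $(a_i-u)^{1/e}$.

Choose two points $a_i,a_j$ inside the curve. For each $e$th root of unity $\zeta$, the winding number of $z_i-\zeta z_j$ is a homomorphism $K\rightarrow\Z$. To evaluate it we may deform the curve in $\C\setminus\{a_i,a_j\}$ to a very large circle, because $z_i^e-z_j^e=a_i-a_j\neq 0$ throughout. Then $z_j$ winds once around the origin, and $z_i/z_j$ stays close to one root of unity $\zeta_0$. For any $\zeta\neq\zeta_0$, the winding number of $z_i-\zeta z_j$ is $\pm1$.
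\end{proof}

\medskip
\noindent{\bf Abelian groups of pure braids}
\medskip

Let $A\subset P_n$ be abelian. Choose a maximal $A$-invariant system $C$, possibly empty, of disjoint non-isotopic simple closed curves, each enclosing between $2$ and $n-1$ marked points. A curve of $C$ is determined by the marked points it encloses. So $A$ preserves each curve of $C$, and each piece of $O$ cut along $C$.

A piece is a disc containing $r\geq2$ {\it items}, where an item is a marked point or a hole bounded by a curve of $C$. Collapsing the holes gives a homomorphism from $A$ to the quotient of $P_r$ by the full twist. This quotient is the pure mapping class group of a sphere with $r+1$ punctures. It is torsion-free, and it is trivial when $r=2$.

\begin{lemma}\label{pieces}
If $r\geq3$, the image of $A$ is infinite cyclic and is generated by a pseudo-Anosov class.
\end{lemma}

\begin{proof}
By maximality of $C$, the image is irreducible. In particular it is non-trivial, and hence infinite. An infinite irreducible subgroup of a mapping class group contains a pseudo-Anosov class, and the centralizer of a pseudo-Anosov class is virtually cyclic \cite{ivanov}. A torsion-free abelian group which is virtually cyclic is cyclic, and a root of a pseudo-Anosov class is pseudo-Anosov.
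\end{proof}

\begin{lemma}\label{torus}
Let $N$ be the fundamental group of the mapping torus of a pseudo-Anosov map of an oriented surface $\Sigma$. Suppose that at least three boundary components of $\Sigma$ are each mapped to themselves. Then $N$ has property {\rm (B)}, and a non-trivial element of $N$ preserves at most one boundary line of the universal cover of $\Sigma$.
\end{lemma}

\begin{proof}
By Thurston's theorem \cite{otal}, the interior of the mapping torus is hyperbolic of finite volume. In particular $N$ is torsion-free. By Jaco--Shalen \cite[Theorem VI.4.1]{js}, a two-generator subgroup of the fundamental group of an atoroidal Haken manifold is abelian, free, or of finite index. There are at least three cusps, so every subgroup of finite index has first Betti number at least three. This excludes the last possibility.

The boundary lines correspond equivariantly to distinct parabolic points of $N$. A non-trivial element of a torsion-free Kleinian group fixes at most one parabolic point.
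\end{proof}

\section{{\bf Trees and pairs of pure braids}}

All trees are simplicial, and all actions on them are without inversions.

\begin{definition}
An action of a group $H$ on a tree is {\rm admissible} if the following hold.
\begin{enumerate}
\item[(T1)] Every edge stabilizer meets $[H,H]$ trivially.
\item[(T2)] If $h$ fixes a vertex, and $h^m$ fixes an edge at that vertex for some $m\neq0$, then $h$ fixes the edge.
\item[(T3)] Every vertex stabilizer has property {\rm (B)}.
\item[(T4)] If two commuting elements are conjugate in $H$ and fix edges with a common endpoint, then they are equal.
\end{enumerate}
\end{definition}

By (T1), edge stabilizers are abelian, and two conjugate elements that fix the same edge are equal.

\begin{proposition}\label{criterion}
A two-generator group with an admissible action is abelian or free.
\end{proposition}

\begin{proposition}\label{action}
A subgroup of $K$ whose image in $P_n$ is abelian has an admissible action.
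\end{proposition}

We first deduce the main theorem from these two statements.

\begin{theorem}\label{main}
The group $\pi_1(M^k_n(e))$ has property {\rm (B)}. Hence so does the pure braid group of every complex reflection group $G(de,e,n)$.
\end{theorem}

\begin{proof}
By Lemma \ref{K} the group is $K$, and it is torsion-free. Let $f,g\in K$. The theorem of Leininger and Margalit \cite{lm} says that $P_n$ has property (B). If the images of $f$ and $g$ in $P_n$ do not commute, apply Lemma \ref{basic} a). If they commute, apply Propositions \ref{action} and \ref{criterion} to $\langle f,g\rangle$.

The second assertion follows from Example \ref{types}. The remaining case $d=e=1$ is $P_n$ itself, and the case $n=1$ is trivial.
\end{proof}

The proof of Proposition \ref{criterion} begins with Nielsen reduction for isometries of a tree, as in Culler--Morgan \cite{cm} and Kapovich--Weidmann \cite{kw}.

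\begin{proof}[Proof of Proposition \ref{criterion}]
Let $H$ be the group, and suppose that it is not abelian. Write $\ell$ for translation length, and choose generators $f,g$ with $\ell(f)+\ell(g)$ minimal and $\ell(f)\leq\ell(g)$. Applying (T2) along paths, we see that
\begin{equation}\label{fix}
\Fix(h^m)=\Fix(h)\quad\text{for $h$ elliptic and $m\neq0$.}
\end{equation}
By the ping-pong lemma, $H$ is free if there are disjoint non-empty sets $U,U'$ with $f^mU\subset U'$ and $g^mU'\subset U$ for all $m\neq 0$.

\medskip

\noindent{\bf Case 1} Suppose both elements are hyperbolic. If their axes overlap in length at least $\ell(f)$, replace $f$ by its inverse if necessary so that they translate in the same direction, and choose a segment $[x,fx]$ in the overlap. Then $f^{-1}g$ moves the point $g^{-1}fx$ a distance $\ell(g)-\ell(f)$. This contradicts minimality.

So each axis projects onto a segment of the other of length less than $\ell(f)$. Let $U'$ consist of the points whose projection to the axis of $f$ lies outside this segment, and define $U$ in the same way using the axis of $g$. These sets play ping-pong.

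\medskip

\noindent{\bf Case 2} Suppose both elements are elliptic. If they fix a common vertex, then $H$ is free by (T3). Otherwise, remove the midpoint of an edge on the bridge between their fixed trees. By (\ref{fix}), the two halves of the tree play ping-pong.

\medskip

In the remaining cases $f$ is elliptic, with fixed tree $Y$, and $g$ is hyperbolic, with axis $L$. Let $J$ be the projection of $Y$ to $L$. If $J$ were longer than $\ell(g)$, then $f$ and $gfg^{-1}$ would fix a common edge. They would then be equal, and $H$ would be abelian. So $J$ has length at most $\ell(g)$.

\medskip

\noindent{\bf Case 3} Suppose $J$ is shorter than $\ell(g)$. Let $U'$ consist of the points whose projection to $L$ lies in $J$, and let $U$ be its complement. Clearly $g^mU'\subset U$ for $m\neq0$.

The geodesic from $Y$ to a point $x\in U$ leaves $Y$ at a vertex $y$, along an edge of $L$ or of the bridge to $L$. By (\ref{fix}), $f^m$ carries this edge to a different edge leaving $Y$ at $y$. It follows that $f^mx\in U'$, unless $Y\cap L=\{y\}$ and $f^m$ carries one of the two edges of $L$ at $y$ to the other.

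In that event, let $y_-,y,y_+$ be consecutive vertices of $L$ in the direction of translation. After changing the sign of $m$ if necessary, $f^my_+=y_-$. If $\ell(g)=1$, then $f^mg$ inverts the edge $[y_-,y]$, which is excluded. If $\ell(g)\geq2$, then $f^mg$ moves $y_-$ a distance $\ell(g)-2$, contradicting minimality. Thus $U$ and $U'$ play ping-pong.

\medskip

\noindent{\bf Case 4} Suppose $J$ has length $\ell(g)$, so that $Y\cap L=[g^{-1}v,v]$ for a vertex $v$. Let $\varepsilon_{-1}$ and $\varepsilon_{1}$ be the edges at $v$ pointing towards $g^{-1}v$ and $gv$. They are fixed by $f_{-1}=f$ and $f_1=gfg^{-1}$ respectively. These two elements are distinct, so they do not commute by (T4). By (T3) they form a basis of a free group $V$ fixing $v$.

Since edge stabilizers are abelian, the stabilizer of $\varepsilon_{\pm1}$ in $V$ is $\langle f_{\pm1}\rangle$. Moreover, no element of $V$ carries $\varepsilon_{-1}$ to $\varepsilon_1$, because no $V$-conjugate of $f_{-1}$ commutes with $f_1$.

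The free group on the symbols $f,g$ is the HNN extension of $V$ with relation $gf_{-1}g^{-1}=f_1$. An element outside $V$ has an expression
$$w=w_0g^{s_1}w_1\cdots g^{s_m}w_m,\qquad m\geq1,\quad w_j\in V,\quad s_j=\pm1,$$
in which $w_j\notin\langle f_{-s_j}\rangle$ whenever $s_{j+1}=-s_j$. Join the successive vertices $v_0=v$ and $v_j=w_0g^{s_1}\cdots w_{j-1}g^{s_j}v$ by geodesics. For $0<j<m$, the two edges of this path at $v_j$ are simultaneous translates of $\varepsilon_{-s_j}$ and $w_j\varepsilon_{s_{j+1}}$. These are distinct by the previous paragraph. So the path does not backtrack, and $wv=v_m\neq v$. Hence $w\neq1$ in $H$, and $H$ is free.
\end{proof}

We now prepare for Proposition \ref{action}. Let $A\subset P_n$ be abelian, and let $C$ be as in Section 2. Let $T$ be the tree dual to the preimage of $C$ in the universal cover of $O$. Represent the elements of $A$ by homeomorphisms preserving $C$. Their lifts give an action of $G=\Gamma\rtimes A$ on $T$. It has no inversions, since each curve keeps its inside and its outside.

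Let $v$ be a vertex over a piece with $r$ items, and let $G_v$ be its stabilizer. The group $\Gamma_v=\Gamma\cap G_v$ is the orbifold fundamental group of the piece. Thus
$$\Gamma_v=\langle y_1\rangle*\cdots*\langle y_r\rangle,$$
where $y_j$ encircles the $j$th item and $y_1\cdots y_r$ is the outer boundary. Its centre is trivial, so it embeds in $\Aut(\Gamma_v)$.

Let $N_v$ be the image of $K\cap G_v$ in $\Aut(\Gamma_v)$. An edge at $v$ is a boundary line of the universal cover of the piece. It is determined by the generator of its stabilizer in $\Gamma_v$ that follows the boundary orientation. Hence $K\cap G_v$ acts on the edges at $v$ through $N_v$.

\begin{lemma}\label{vertex}
The group $N_v$ has property {\rm (B)}. Either it fixes every edge at $v$, or each of its non-trivial elements fixes at most one edge at $v$.
\end{lemma}

\begin{proof}
Let $b$ be the outer boundary of the piece. Since $K$ is normal, we may translate $v$ so that $\Gamma_v$ is defined by a path from the base point to $b$ which does not enter the inside of $b$. Put
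$$Q=(\Z/e)^r/\langle(1,\dots,1)\rangle ,$$
and let $\theta_v:\Gamma_v\rightarrow Q$ send $y_j$ to the $j$th basis vector. Since $r\geq2$, each basis vector has order $e$ in $Q$. So $\ker\theta_v$ is torsion-free. It is the fundamental group of a surface $\Sigma$ which covers the piece with deck group $Q$. As $\theta_v(y_1\cdots y_r)=0$, there are $e^{r-1}$ boundary components of $\Sigma$ over $b$.

Represent $a\in A$ by a homeomorphism which preserves $C$ and fixes $b$ pointwise. Comparing the chosen path with its image gives a loop $\delta\in\Gamma$ which does not enter the inside of $b$. The element $\delta^{-1}a$ fixes $v$, and acts on $\Gamma_v$ as the pure $r$-braid that $a$ induces inside $b$. Every element of $G_v$ has the form $\gamma\delta^{-1}a$ with $\gamma\in\Gamma_v$.

Suppose such an element lies in $K$, so that $\theta(\gamma)=\theta(\delta)$. The loop $\delta$ has the same winding number around all marked points inside $b$. At a marked point belonging to the $j$th item, the coordinate of $\theta(\gamma)$ is the exponent sum of $y_j$ in $\gamma$ modulo $e$. These exponent sums therefore agree, and
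\begin{equation}\label{gamma}
\gamma\in\ker\theta_v=\pi_1(\Sigma).
\end{equation}
Note also that the full twist on $r$ strands acts as conjugation by $(y_1\cdots y_r)^{\pm1}$, which lies in $\pi_1(\Sigma)$.

\medskip

\noindent{\bf Case 1} Suppose $r=2$. Every pure $2$-braid is a power of the full twist. So by (\ref{gamma}), $N_v$ lies in the free group $\pi_1(\Sigma)$ and has property (B).

If both items are cone points of order two, then $\Sigma$ is an annulus, and $N_v$ preserves both boundary lines. Otherwise the piece has a hyperbolic structure with geodesic boundary, and a non-trivial element of $\pi_1(\Sigma)$ preserves at most one boundary geodesic.

\medskip

\noindent{\bf Case 2} Suppose $r\geq3$. Let $\varphi$ be a pure $r$-braid representing the generator in Lemma \ref{pieces}. It acts trivially on $Q$. It therefore has a lift to $\Sigma$ which fixes the base point and commutes with the deck group. This lift preserves each of the $e^{r-1}\geq4$ boundary components over $b$. It is pseudo-Anosov on $\Sigma$, since the lifted foliations have at least $e\geq2$ prongs at the points over cone points.

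In particular no non-zero power of $\varphi$ is inner on $\Gamma_v$, as a further power would be inner on $\pi_1(\Sigma)$. So $\pi_1(\Sigma)$ and $\varphi$ generate a copy of the mapping torus group $\pi_1(\Sigma)\rtimes\langle\varphi\rangle$ in $\Aut(\Gamma_v)$. It contains $N_v$ by (\ref{gamma}). Both assertions now follow from Lemma \ref{torus}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{action}]
Let $H\subset K$ have abelian image $A$ in $P_n$. Then $H\subset G$ acts on $T$, and $[H,H]\subset\Gamma\cap[K,K]$. We check the four conditions.

\medskip

\noindent (T1) The stabilizer of an edge in $\Gamma$ is generated by a conjugate of a curve of $C$. It meets $[K,K]$ trivially by Lemma \ref{winding}.

\medskip

\noindent (T2) Let $h$ fix $v$, and let $h^m$ fix an edge $\varepsilon$ at $v$. We may suppose that $h$ moves some edge at $v$. Its image in the torsion-free group $N_v$ is then non-trivial, and so is that of $h^m$. By Lemma \ref{vertex}, $\varepsilon$ is the only edge at $v$ fixed by $h^m$. Since $h$ commutes with $h^m$, it fixes $\varepsilon$.

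\medskip

\noindent (T3) The group $H$ is torsion-free by Lemma \ref{K}. Let $h,h'\in H$ fix $v$. If their images in $N_v$ do not commute, they form a basis of a free group by Lemmas \ref{vertex} and \ref{basic}. If their images commute, then $[h,h']$ is an element of $\Gamma_v$ with trivial image in $\Aut(\Gamma_v)$. Hence $[h,h']=1$.

\medskip

\noindent (T4) Let $h,h'$ be commuting conjugate elements fixing edges $\varepsilon,\varepsilon'$ at $v$. By Lemma \ref{vertex}, either $h$ fixes every edge at $v$, or it fixes only $\varepsilon$. In the second case $h'$ also fixes $\varepsilon$. So $h$ and $h'$ fix a common edge, and they are equal by (T1).
\end{proof}

\section{{\bf Application to Artin groups}}

Let $(W,S)$ be a Coxeter system of finite rank. For $X\subset S$, write $A_X$ for the Artin group on $X$, and $PA_X$ for the kernel of $A_X\rightarrow W_X$. By van der Lek \cite{lek}, $A_X$ embeds in $A_S$. Since $W_X$ embeds in $W$, we have $PA_S\cap A_X=PA_X$. When $W$ is finite or affine, $PA_S$ is the fundamental group of the complement of the complexified reflection arrangement \cite{brieskorn,lek}.

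\begin{corollary}\label{list}
The pure Artin groups of types
$$A_n,\quad B_n,\quad D_n,\quad I_2(m),\quad H_3,\quad \widetilde A_n,\quad\widetilde B_n,\quad\widetilde C_n$$
have property {\rm (B)}.
\end{corollary}

\begin{proof}
The first four types are covered by Theorem \ref{main}. Folding the diagram $D_6$ gives an embedding of the Artin group of type $H_3$ in that of type $D_6$ \cite{crisp}. It lifts a homomorphism of Coxeter groups, so it takes pure elements to pure elements.

In type $\widetilde B_n$, the complement is defined by $x_i\pm x_j\notin\Z$ and $x_i\notin\Z$. The functions $z_i=\cos\pi x_i$ make it a covering space of
$$Z=\{z\in\C^n\mid z_i^2\neq z_j^2 \text{ for } i\neq j,\quad z_i^2\neq1\},$$
and $\C^*\times Z\simeq M^1_{n+1}(2)$. Type $\widetilde C_n$ has the further conditions $x_i\notin\frac12+\Z$, that is, $z_i\neq0$. It leads in the same way to $M^{n+1}_{n+1}(2)$.

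Finally, the complement of type $\widetilde A_{n-1}$ is homotopy equivalent to the subset of $\C^n$ defined by $x_j-x_l\notin\Z$ for $j\neq l$. This covers $M^n_n(2)$ by $z_j=\exp(\pi\sqrt{-1}\,x_j)$. In each case we conclude by Theorem \ref{main} and Lemma \ref{basic} b).
\end{proof}

Of these, types $A_n$, $B_n$, $I_2(m)$, $\widetilde A_n$ and $\widetilde C_n$ already follow from \cite{lm}. For the finite types in the list, and for the braid groups of $G(de,e,n)$, we obtain the power alternative with an explicit uniform power: the exponent of the reflection group.

To pass to other diagrams we use a theorem of Godelle and Paris \cite{gp}. For every $X\subset S$, the Salvetti complex of $(W,S)$ retracts onto that of $(W_X,X)$. On fundamental groups this gives a homomorphism
$$\pi_X:PA_S\rightarrow PA_X$$
which is the identity on $PA_X$.

\begin{theorem}\label{combine}
Suppose that $PA_X$ has property {\rm (B)} for every $X\subset S$ such that $m_{st}<\infty$ for all $s,t\in X$. Then $PA_S$ has property {\rm (B)}.
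\end{theorem}

\begin{proof}
We use induction on $|S|$, and may suppose that $m_{st}=\infty$ for some $s,t$. Put $Y=S\setminus\{s,t\}$. Then
$$A_S=A_{S\setminus\{s\}}*_{A_Y}A_{S\setminus\{t\}},$$
and $PA_S$ acts on the Bass--Serre tree. Its vertex stabilizers are the groups $a\,PA_X\,a^{-1}$, where $a\in A_S$ and $X$ is $S\setminus\{s\}$ or $S\setminus\{t\}$. They have property (B) by induction. Since an element of finite order fixes a vertex, $PA_S$ is torsion-free.

Let $H=\langle f,g\rangle\subset PA_S$, and consider the homomorphisms
$$PA_S\rightarrow PA_X,\qquad h\mapsto\pi_X(a^{-1}ha).$$
If one of them has non-abelian image on $H$, then $H$ is free by Lemma \ref{basic} a). Otherwise they all kill $[H,H]$. Each is injective on the corresponding vertex stabilizer, so $[H,H]$ meets every vertex stabilizer trivially. This gives (T1) and (T4), and we already have (T3).

To check (T2), conjugate in $A_S$ so that $h\in PA_X$ and $h^m\in PA_Y$. Then $h$ and $\pi_Y(h)$ are elements of $PA_X$ with the same $m$th power. By Lemma \ref{basic} c) they are equal, so $h\in PA_Y$. The action of $H$ is thus admissible, and Proposition \ref{criterion} applies.
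\end{proof}

Recall that $A_S$ is of FC type if $W_X$ is finite whenever $X$ has no label $\infty$.

\begin{corollary}
Suppose that every connected full subdiagram of the Coxeter diagram with no label $\infty$ is of a type listed in Corollary \ref{list}. Then $PA_S$ has property {\rm (B)}. In particular, this holds for every Artin group of FC type with no full subdiagram of type $F_4$, $H_4$ or $E_6$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{list}, Lemma \ref{basic} b) and Theorem \ref{combine}. For the last assertion, note that $E_7$ and $E_8$ contain $E_6$.
\end{proof}

\begin{remark}
The pure Artin groups of types $F_4$, $H_4$, $E_6$ and $E_7$ all embed in that of type $E_8$, by folding \cite{crisp} and by inclusion of subdiagrams. So by Theorem \ref{combine}, property (B) for all pure Artin groups of FC type is equivalent to property (B) for the single group of type $E_8$. Our proof needs a normal surface subgroup, and we know of no substitute for it in that case.
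\end{remark}

\end{document}
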